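\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{prob}[prop]{Problem}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}

\title{The highest rank of a chiral polytope for a projective linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A chiral polytope with automorphism group $PSL(2,q)$ is known to have rank at most $4$, and one with group $PSL(3,q)$ has rank at most $5$. We treat arbitrary dimension. For all $m$ and $q$, a chiral polytope with automorphism group $PSL(m,q)$ or $PGL(m,q)$ has rank at most $m/2+c$, where $c$ is an absolute constant. For $q$ odd, $PSL(m,q)$ is the automorphism group of a chiral polytope of every rank from $3$ to $m/2-19$, so its highest rank is $m/2+O(1)$. For $q$ even we obtain every rank from $6$ to $(m-28)/3$.
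\end{abstract}

\maketitle

\section{Introduction}

A chiral polytope is an abstract polytope that has all possible rotations and no reflection. Examples of high rank are hard to find. Their existence in every rank was proved only in 2010, by Pellicer~\cite{P}. A central problem in the area is to decide, for a given almost simple group, in which ranks it is the automorphism group of a chiral polytope.

Leemans and Liebeck~\cite{LL} proved that rank $3$ occurs for every non-abelian finite simple group other than $PSL(2,q)$, $PSL(3,q)$, $PSU(3,q)$ and $A_7$. For alternating and symmetric groups, rank $4$ was treated by Conder, Hubard, O'Reilly-Regueiro and Pellicer~\cite{CHOP}, and larger ranks by the first three of these authors~\cite{CHO}.

For linear groups, the results above rank $3$ concern small dimensions. Leemans, Moerenhout and O'Reilly-Regueiro~\cite{LMO} showed that the rank is at most $4$ for $PSL(2,q)$ and $PGL(2,q)$, and that $PGL(2,q)$ attains this bound for $q\geq5$. Leemans and Vandenschrick~\cite{LV} showed that the rank is at most $5$ for $PSL(3,q)$ and $PSU(3,q)$, and that $PSL(3,p)$ attains this bound for primes $p\equiv1\pmod 6$. We know of no earlier chiral polytopes of unbounded rank whose groups are simple of Lie type.

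Here we study the question of~\cite{LMO} and~\cite{LV} in all dimensions, and prove the following.

\begin{thm}\label{main}
There is an absolute constant $c$ for which the following hold.
\begin{enumerate}
\item Let $K$ be a field. No almost simple subgroup of $PGL(m,K)$ is the automorphism group of a chiral polytope of rank greater than $m/2+c$.
\item If $q$ is odd and $3\leq n\leq m/2-19$, then $PSL(m,q)$ is the automorphism group of a chiral polytope of rank $n$.
\item If $q$ is even and $6\leq n\leq (m-28)/3$, then $PSL(m,q)$ is the automorphism group of a chiral polytope of rank $n$.
\end{enumerate}
\end{thm}

Thus for $q$ odd the highest rank is $m/2+O(1)$, uniformly in $q$, and existence is decided for all but a bounded number of ranks. In particular the value $m+2$, which is attained for $m=2$ and $m=3$, is not attained for large $m$. Part (1) applies to every finite simple classical group of dimension $m$, and also to $A_m$ and $S_m$. It depends on chirality in an essential way, since $S_m$ is the group of a regular polytope of rank $m-1$, the simplex. We have not tried to optimise the constants. For $q$ even, a gap between $m/3$ and $m/2$ remains.

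Section~\ref{basic} collects the facts that we use. Section~\ref{upper} proves part (1): a representation of small dimension is shown to be equivalent to its mirror image. Section~\ref{constr} proves parts (2) and (3) with explicit matrices. Section~\ref{concl} lists some problems.

\section{Basic notions}\label{basic}

\subsection{Abstract polytopes}

See~\cite{MS} for the general theory. A polytope is \emph{chiral} if its automorphism group has two orbits on flags and adjacent flags are never in the same orbit. We only need the description of these polytopes by groups.

Call two indices $i,j$ \emph{distant} if $|i-j|\geq2$. Let $W$ be the group generated by involutions $\rho_0,\dots,\rho_{n-1}$, subject only to the relations that generators with distant indices commute. Let $W^+$ be its subgroup of words of even length. Given an epimorphism $\psi:W^+\to\Gamma$, put $\sigma_i=\psi(\rho_{i-1}\rho_i)$, and let $\Gamma_{i,j}=\gen{\sigma_{i+1},\dots,\sigma_j}$ be the image of the even words in $\rho_i,\dots,\rho_j$.

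\begin{prop}[{\cite[Theorem 1 and Lemma 10]{SW}}]\label{SW}
A group $\Gamma$ is the automorphism group of a chiral polytope of rank $n\geq3$ if and only if there is an epimorphism $\psi:W^+\to\Gamma$ such that $\ker\psi$ is not normal in $W$, no $\sigma_i$ is trivial, and
\begin{equation}\label{IP}\tag{IP}
\Gamma_{0,d-1}\cap\Gamma_{i,d}=\Gamma_{i,d-1}\qquad\text{for }1\leq i<d\leq n-1.
\end{equation}
\end{prop}

\subsection{Projective linear groups}

Let $V=\F_q^m$ with $m\geq3$. For a vector $u$ and a linear form $f$ with $f(u)=0$, let $T(u,f)$ be the map $v\mapsto v+f(v)u$. If $u$ and $f$ are non-zero, this is a transvection with centre $\gen u$ and axis $\ker f$, and $E(u,f)=\{T(\lambda u,f):\lambda\in\F_q\}$ is its \emph{root group}. With $[a,b]=a^{-1}b^{-1}ab$, we have
\begin{align*}
gT(u,f)g^{-1}&=T(gu,fg^{-1}),\\
[T(u,f),T(u',f')]&=T(f(u')u,f')\quad\text{if }f'(u)=0.
\end{align*}
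The transvections generate $SL(V)$, and any two distinct root groups of $SL(2,q)$ generate $SL(2,q)$. Every automorphism of $PSL(V)$ is conjugation by a semilinear map, possibly composed with the inverse transpose~\cite{D}.

\section{Rank $>m/2+c$}\label{upper}

Part (1) of Theorem~\ref{main} will follow from the next result, which assumes neither finiteness nor \eqref{IP}.

\begin{thm}\label{rigid}
There is an absolute constant $c$ with the following property. Let $V$ be a vector space of dimension $m$ over an algebraically closed field $K$, and let $\psi:W^+\to PGL(V)$ be an irreducible projective representation whose kernel is not normal in $W$. Then $n\leq m/2+c$.
\end{thm}

We keep these hypotheses throughout the section. We may assume that $m\leq2n$ and that $n$ exceeds a suitable absolute constant. Under these assumptions we shall prove that $n\leq m/2+995$.

\subsection{A module for the reflections}

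Let $X=X^0\oplus X^1$, where $X^0$ and $X^1$ are copies of $V$. An operator on $X$ is \emph{even} if it preserves both summands, and \emph{odd} if it maps each into the other. A subspace $U$ is \emph{graded} if $U=U^0\oplus U^1$, where $U^i=U\cap X^i$.

\begin{lem}\label{lift}
There are odd involutions $r_0,\dots,r_{n-1}$ on $X$ such that $r_ir_j$ induces $\psi(\rho_i\rho_j)$ on $X^0$, and one of the following holds.
\begin{enumerate}
\item[(I)] Distant generators commute.
\item[(II)] The characteristic is not $2$, distant generators commute up to sign, and there are three indices $i,j,k$, which we fix and call \emph{special}, such that $r_ir_j$ and $r_jr_k$ anticommute.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $g_i\in GL(V)$ inducing $\psi(\rho_0\rho_i)$, with $g_0=1$, and put $r_i(v,v')=(g_i^{-1}v',g_iv)$. Then $r_ir_j$ acts on $X^0$ as $g_i^{-1}g_j$. For distant $i,j$, the square $(g_i^{-1}g_j)^2$ is a scalar $\lambda_{ij}$, and $(r_ir_j)^2$ acts as $\lambda_{ij}$ on $X^0$ and as $\lambda_{ij}^{-1}$ on $X^1$.

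For pairwise distant $i,j,k$, the maps $g_i^{-1}g_j$ and $g_j^{-1}g_k$ commute up to a scalar $\eta_{ijk}$. Their squares are scalars, so $\eta_{ijk}=\pm1$ and $\lambda_{ik}=\eta_{ijk}\lambda_{ij}\lambda_{jk}$. Rescale $g_2,\dots,g_{n-1}$ so that all $\lambda_{0j}=1$, and then $g_1$ so that $\lambda_{1,n-1}=1$. The triples $(0,i,j)$, $(1,j,n-1)$ and $(1,3,n-2)$ now show that every $\lambda_{ij}$ is a product of $\eta$'s. We obtain (I) if all the $\eta$'s equal $1$, and (II) otherwise.
\end{proof}

\begin{lem}\label{facts}
\begin{enumerate}
\item The only graded subspaces invariant under every $r_i$ are $0$ and $X$.
\item No non-zero odd operator commutes up to sign with every $r_i$.
\item Let $Q\neq0$ be a quotient of two graded subspaces. If both are invariant under some $r_i$, then $\dim Q^0=\dim Q^1$. If (II) holds and both are invariant under the three special generators, then $\dim Q\geq4$.
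\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the irreducibility of $\psi$. An operator $e$ as in (2) has a graded invariant kernel, so it is invertible. The even operator $r_0e$ conjugates $r_ir_j$ to $\pm r_0r_ir_jr_0$. Restricting to $X^0$, we see that $\psi$ and $\omega\mapsto\psi(\rho_0\omega\rho_0)$ have the same kernel, contrary to hypothesis. In (3), the generator $r_i$ exchanges $Q^0$ and $Q^1$, and two invertible operators cannot anticommute on a line.
\end{proof}

\subsection{A small quotient}

The proof of part (1) of the next lemma is taken from Kionke and Schesler~\cite{KS}.

\begin{lem}\label{pairs}
Let $a_1,b_1,\dots,a_s,b_s$ be invertible operators with scalar squares on a $K$-space of dimension $N$. Then $s\leq N$ in each of the following cases.
\begin{enumerate}
\item Operators with different indices commute, and $a_ib_i\neq b_ia_i$ for all $i$.
\item Operators with different indices commute up to sign, and $a_ib_i\neq\pm b_ia_i$ for all $i$.
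\end{enumerate}
\end{lem}

\begin{proof}
(1) As $K$ is infinite, there are a vector $v$ and a form $f$ with $f((a_ib_i-b_ia_i)v)\neq0$ for all $i$. The alternating form $(x,y)\mapsto f((xy-yx)v)$ is non-degenerate on the $2s$-dimensional space of linear combinations of the $a_i$ and $b_i$. The kernel of $x\mapsto xv$ is totally isotropic, so the image has dimension at least $s$.

(2) We use induction on $N$. By (1) we may assume that two operators $x,y$ with different indices anticommute. They generate a $2\times2$ matrix algebra, so the space has the form $K^2\otimes Q$. Each operator in the other $s-2$ pairs can be multiplied by one of $1,x,y,xy$ so as to commute with $x$ and $y$. The resulting operators act on $Q$ and satisfy the hypothesis of (2). If $N=2$ this forces $s=2$. Otherwise $s\leq N/2+2\leq N$.
\end{proof}

Put $h=\lfloor n/4\rfloor$ and $h'=n-1-h$. Let $\OO$ be the algebra generated by the $r_j$ with $j\leq h$ or $j\geq h'$.

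\begin{lem}\label{small}
The $\OO$-module $X$ has a simple quotient $B$ of dimension at most $40$.
\end{lem}

\begin{proof}
By Lemma~\ref{facts}(2), no $r_j$ commutes up to sign with both of its neighbours. Hence the interval $[h+2,h'-2]$ contains at least $n/8-2$ mutually distant pairs $\{j,j+1\}$ with $r_jr_{j+1}\neq\pm r_{j+1}r_j$.

The generators with indices in this interval induce by conjugation an elementary abelian $2$-group $A$ of automorphisms of $\OO$. Every character of $A$ is afforded by a product of generators of $\OO$, so $|A|\leq\dim\OO\leq16n^2$. Set aside at most $\log_2|A|$ pairs whose first members generate the same subgroup of $A$ as all the first members. Among the remaining pairs, do the same for the second members.

At least $n/10$ pairs are left. Multiply their first members by suitable first members from the first set, and their second members by suitable second members from the second set, so that all of them centralise $\OO$. The multipliers are distant from each other and from the pairs that are left. We therefore obtain at least $n/10$ pairs in $\mathrm{End}_\OO(X)$ that satisfy Lemma~\ref{pairs}(2).

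Let $\mu$ be the least dimension of a simple quotient of $X$. Let $e\in\OO$ be a sum of orthogonal primitive idempotents, one for each isomorphism class of simple quotients of $X$. Then $\OO eX=X$, so $\mathrm{End}_\OO(X)$ acts faithfully on $eX$. The dimension of $eX$ is the number of composition factors of $X$ in those classes, which is at most $2m/\mu$. Thus $n/10\leq2m/\mu\leq4n/\mu$.
\end{proof}

Apply Lemma~\ref{pairs} to $B$, once for each residue of $j$ modulo $3$. With at most $120$ exceptions, consecutive generators $r_j,r_{j+1}$ of $\OO$ commute on $B$ in case (I), and commute up to sign on $B$ in case (II). So there is $a\in\{2,6,\dots,482\}$ such that no exception lies in $[a-2,a+2]$. Similarly there is $b\in\{n-3,n-7,\dots,n-483\}$ such that none lies in $[b-2,b+2]$. Since $b-a\geq n-965$, it suffices to prove
\begin{equation}\label{goal}
m\geq2(b-a-30).
\end{equation}

If the characteristic is not $2$, then $(r_ar_{a\pm1})^2$ acts on $B$ as a scalar $\delta_\pm\in\{1,-1\}$, which is $1$ in case (I). We put $x_\pm=(r_ar_{a\pm1})^2-\delta_\pm$. In characteristic $2$ the involutions $r_{a-1},r_a,r_{a+1}$ act trivially on $B$ by Schur's lemma, and we put $x_\pm=r_ar_{a\pm1}-1$. Define $y_\pm$ in the same way with $b$ in place of $a$.

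These four operators are even and annihilate $B$. The $x_\pm$ commute with $r_j$ for $j>a+2$, and the $y_\pm$ commute with $r_j$ for $j<b-2$. The situation is symmetric under reversal of the indices.

Let $L_k$ be the algebra generated by the $r_j$ with $j<k$, and $R_l$ the algebra generated by those with $j>l$. We distinguish two cases, according to the four products $xy$ with $x\in\{x_+,x_-\}$ and $y\in\{y_+,y_-\}$.

\subsection{Case $xy\neq0$ for some $x$ and $y$}

The subspace $U=xyX$ is non-zero, graded, and invariant under $r_j$ for $a+2<j<b-2$. For $a+2\leq k\leq l\leq b-2$, put
\[
U(k,l)=L_kR_lU=R_lL_kU.
\]
This graded subspace is invariant under every $r_j$ with $j\neq k,l$.

\begin{lem}\label{rect}
Let $a+2\leq k$ and $k+2\leq l\leq b-2$. If $(k-a)(b-l)>2m$, then
\begin{equation}\label{cell}
U(k+1,l-1)=U(k,l-1)+U(k+1,l).
\end{equation}
\end{lem}

\begin{proof}
Otherwise some form $f$ vanishes on the right side and not on the left. Choose $u\in U$, a word $v$ in $r_0,\dots,r_k$ and a word $w$ in $r_l,\dots,r_{n-1}$ such that $f(vwu)\neq0$, with the pair of lengths $(|v|,|w|)$ lexicographically least.

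If $v$ omitted a letter $r_j$ with $a+2\leq j\leq k$, we could move its letters of index greater than $j$ to the right of $w$, where they preserve $U$. Then $vwu$ would lie in $U(k,l-1)$. Hence $|v|\geq k-a-1$, and similarly $|w|\geq b-l-1$.

To each pair of factorisations $v=v_1v_2$, $w=w_1w_2$ attach the form $fv_1w_1$ and the vector $v_2w_2u$. Order these pairs lexicographically by $(|v_2|,|w_2|)$. Each form is non-zero on its own vector and, by minimality, zero on all earlier vectors. So the vectors are independent, and $2m\geq(|v|+1)(|w|+1)\geq(k-a)(b-l)$, a contradiction.
\end{proof}

Put $a'=a+21$, $b'=b-21$, $k_0=b'-2$ and $l_0=a'+2$.

\begin{lem}\label{long}
Either $U(k_0+1,b')\neq U(k_0,b')$ or $U(a',l_0-1)\neq U(a',l_0)$.
\end{lem}

\begin{proof}
Suppose that both are equalities, and consider
\[
Z=U(h,h')+U(k_0,b')+U(a',l_0).
\]
As $n$ is large, $21(h-a)>4n\geq2m$. So \eqref{cell} holds whenever $k\geq h$ and $k+2\leq l\leq b'$. Applying it repeatedly, first with $k=h$ and then with $l=b'$, gives
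\begin{align*}
U(h+1,h')&=U(h,h')+U(h+1,b')\subseteq Z,\\
U(k_0,b'-1)&=U(h,b'-1)+U(k_0,b')\subseteq Z.
\end{align*}
Thus $Z$ contains $r_hU(h,h')$ and $r_{b'}U(k_0,b')$. It contains $r_{k_0}U(k_0,b')$ by assumption. By symmetry it also contains $r_{h'}U(h,h')$, $r_{a'}U(a',l_0)$ and $r_{l_0}U(a',l_0)$. So $Z$ is invariant under all generators, and $Z=X$.

However, $U(k,l)$ lies in both $L_kxX$ and $R_lyX$. Therefore $Z\subseteq\OO xX+\OO yX$, which maps to zero in $B$. This is a contradiction.
\end{proof}

\begin{prop}\label{case1}
If some product $xy$ is non-zero, then \eqref{goal} holds.
\end{prop}

\begin{proof}
By symmetry we may assume that $U(k_0+1,b')\neq U(k_0,b')$. Put $N=k_0-a-1=b-a-24$.

We use the following observation. Let $S$ be a subspace of an $L_{k_0+1}$-module, invariant under $r_j$ for $a+2<j\leq k_0$. For $a+2\leq k\leq k_0$, the subspace $L_kS$ is invariant under all of $r_0,\dots,r_{k_0}$ except possibly $r_k$. So $L_kS=L_{k+1}S$ implies $L_kS=L_{k_0+1}S$. Consequently, if $L_{k_0}S\neq L_{k_0+1}S$, then all $N$ inclusions in the chain $L_{a+2}S\subseteq\dots\subseteq L_{k_0+1}S$ are strict.

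In case (II), choose $l\in[b',b-2]$ that is not special. Then $U(k_0,l)\neq U(k_0+1,l)$, since an equality would persist after applying $R_{b'}$. The observation with $S=R_lU$ gives $N$ non-zero factors $U(k+1,l)/U(k,l)$. For all but at most six of them, neither $k$ nor $k+1$ is special. By Lemma~\ref{facts}(3), $2m\geq4(N-6)$, which is \eqref{goal}.

In case (I), write $y=\sigma^2-1$, or $y=\sigma-1$ in characteristic $2$, where $\sigma=r_br_{b\pm1}$. The operator $\sigma$ preserves $U$ and commutes with $L_{k_0+1}$. As before, $L_{k_0}U\neq L_{k_0+1}U$. Apply the linear factors of the minimal polynomial of $\sigma$ to $U$ one at a time. At some step we have subspaces $S\subseteq U$ and $S'=(\sigma-\lambda)S$ with
\[
L_{k_0}S\neq L_{k_0+1}S\qquad\text{and}\qquad L_{k_0+1}S'=L_{k_0}S'\subseteq L_{k_0}S.
\]
The observation then applies to the image of $S$ in $Q=L_{k_0+1}S/L_{k_0+1}S'$. All terms of the chain are graded and invariant under $r_0$, so $\dim Q^0\geq N$.

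Now $Q^0$ is a subquotient of $yX^0$ on which $\sigma$ acts as the scalar $\lambda$. So $\sigma$ has at least $N$ Jordan blocks with eigenvalue $\lambda$ on $yX^0$. If $\lambda=\pm1$, these come from $N$ blocks of size at least $2$ on $X^0$. If $\lambda\neq\pm1$, there are also $N$ blocks with eigenvalue $\lambda^{-1}$ on $X^0$, because the even operator $r_0r_b$ conjugates $\sigma$ to $\sigma^{-1}$. In both cases $m\geq2N$.
\end{proof}

\subsection{Case $xy=0$ for all $x$ and $y$}

\begin{prop}\label{case2}
If all four products $xy$ vanish, then \eqref{goal} holds.
\end{prop}

\begin{proof}
For $k,l\in[a+2,b-2]$, define graded subspaces
\[
J_k=L_k(x_+X+x_-X),\qquad J'_l=R_l(y_+X+y_-X).
\]
Then $J_k$ is invariant under every $r_j$ with $j\neq k$, and is annihilated by $y_\pm$. Similarly $J'_l$ is invariant under every $r_j$ with $j\neq l$, and is annihilated by $x_\pm$.

Suppose that (II) holds. Lemma~\ref{facts}(2), applied to $r_a$ and $r_b$, shows that some $x_\pm$ and some $y_\pm$ are non-zero. Thus $0\neq J_k\neq X$, and so $J_k\neq J_{k+1}$ by Lemma~\ref{facts}(1). All but at most six of the $b-a-4$ factors $J_{k+1}/J_k$ have dimension at least $4$, and \eqref{goal} follows.

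Now suppose that (I) holds and that \eqref{goal} fails. We construct an odd operator commuting with all generators. Put $p=r_a-r_b$ and $P=pX$. In characteristic $2$ we have $p^2=0$, so $\dim P\leq m$. Otherwise $X=(r_a-r_b)X\oplus(r_a+r_b)X$. Replacing $r_b$ by $-r_b$ does not change $y_\pm$, so again we may assume that $\dim P\leq m$.

The subspaces $P\cap J_k$ are graded and invariant under $r_a$. Each strict inclusion between them raises the dimension by at least $2$. As $m<2(b-a-4)$, there are $k$ and, by symmetry, $l$ with
\[
Y:=P\cap J_k=P\cap J_{k+1},\qquad Y':=P\cap J'_l=P\cap J'_{l-1}.
\]
Call a generator \emph{ordinary} if its index is none of $a\pm1$, $b\pm1$. Ordinary generators commute with $p$, so they preserve $Y$ and $Y'$.

We claim that $r=r_{b\pm1}$ also preserves $Y$. In characteristic $2$ it agrees with $r_b$ on $J_k$. In other characteristics it commutes with $r_a$ and $r_b$ on $J_k$, and $Y=J_k\cap\ker(r_a+r_b)$. This proves the claim. Symmetrically, the $r_{a\pm1}$ preserve $Y'$. It follows that
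\[
Y\cap Y'=Y\cap J'_l=J_k\cap Y'
\]
is invariant under all generators. It is graded and proper, hence zero.

Let $X'=p^{-1}(Y\oplus Y')$. Since $Y$ and $Y'$ lie in $P$, we have $X'=p^{-1}(Y)+p^{-1}(Y')$. Write $p=p_1+p_2$ on $X'$, where $p_1$ maps into $Y$ and $p_2$ into $Y'$. Ordinary generators preserve $X'$ and commute with $p_1$ and $p_2$.

Let $r=r_{a\pm1}$. For every $v\in X$ we have $prv-rpv=(r_ar-rr_a)v\in J_k$. If $pv\in Y$, then $rpv\in J_k$, so $prv\in P\cap J_k=Y$. If $pv\in Y'$, then $rpv\in Y'\subseteq P$, so $prv-rpv\in P\cap J_k=Y$. Hence $r$ preserves $X'$ and commutes with $p_2$. Symmetrically, the $r_{b\pm1}$ preserve $X'$ and commute with $p_1$.

The graded subspace $X'$ contains $\ker p\neq0$, so $X'=X$. Consider the odd operator
\[
e=r_a-p_1=r_b+p_2.
\]
By the first expression, it commutes with the ordinary generators and with $r_{b\pm1}$. By the second, it commutes with $r_{a\pm1}$. It is non-zero because $p_1$ is not invertible. This contradicts Lemma~\ref{facts}(2).
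\end{proof}

Propositions~\ref{case1} and~\ref{case2} establish Theorem~\ref{rigid}.

Let $\Gamma\leq PGL(m,K)$ be almost simple, and extend $K$ to its algebraic closure. The socle of $\Gamma$ is not soluble, so its preimage cannot act by scalars on every composition factor of $K^m$. Hence $\Gamma$ has a faithful irreducible projective representation of degree at most $m$. Part (1) of Theorem~\ref{main} now follows from Proposition~\ref{SW} and Theorem~\ref{rigid}.

\section{Rank $\geq4$ and $PSL(m,q)$}\label{constr}

The case $n=3$ of Theorem~\ref{main}(2) is contained in the theorem of Leemans and Liebeck quoted above, so let $n\geq4$. As in the examples of~\cite[Section 4]{LMO}, the stabilisers of a facet and of a vertex will each fix a point of the projective space. Our proof of \eqref{IP} deletes the last generator, in the manner of the flat amalgamation property~\cite[Section 4E]{MS}.

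\subsection{A general construction}

Let $R=\F_q$ if $q$ is odd, and $R=\F_q[\eps]$ with $\eps^2=0$ if $q$ is even. Consider a path with vertices $1,\dots,N$, in which \emph{arrow $x$} goes from $x$ to $x+1$ and carries a label $\ell_x\in\{1,\dots,n-1\}$. An arrow with label $j$ is a \emph{$j$-arrow}. Consecutive labels differ by $1$, except that for $q$ odd we allow \emph{double arrows}: two consecutive $j$-arrows lying between two $(j+1)$-arrows. The other arrows are \emph{single}.

Each vertex $x$ carries \emph{signs} $\chi_x(1),\dots,\chi_x(n-1)$. These lie in $\{1,-1\}$ if $q$ is odd and in $\{1,1+\eps\}$ if $q$ is even. We require $\chi_1(j)=1$ for all $j$, and
\[
\chi_{x+1}(\ell_x)=-\chi_x(\ell_x),\qquad \chi_{x+1}(j)=\chi_x(j)\ \text{ if $j$ is distant from $\ell_x$}.
\]
Define $R$-linear maps $g_1,\dots,g_{n-1}$ on the free module with basis $e_1,\dots,e_N$ by
\[
g_je_x=\begin{cases}
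\chi_x(j)e_x+e_{x+1}-\frac12\chi_x(j)e_{x+2}&\text{if }\ell_x=\ell_{x+1}=j,\\
\chi_x(j)e_x+e_{x+1}&\text{for any other $j$-arrow $x$},\\
\chi_x(j)e_x&\text{otherwise}.
\end{cases}
\]
Each $g_j$ is block diagonal, with a block of size $2$ for each single $j$-arrow, a block of size $3$ for each double $j$-arrow, and all other blocks of size $1$. Every block squares to the identity. If $i$ and $j$ are distant, their blocks of size greater than $1$ are disjoint, and each of $g_i,g_j$ is scalar on such blocks of the other. So the $g_j$ are involutions, and distant ones commute. Put $H=\gen{g_1,\dots,g_{n-1}}$, and let $H^+$ be the normal subgroup formed by the even words.

Our space $V$ will be an $H$-invariant $\F_q$-subspace of $R^N$. Its basis is $e_1,\dots,e_N$ if $q$ is odd, and $e_1,\dots,e_N,\eps e_r,\dots,\eps e_N$ for a certain $r$ if $q$ is even. We write $u^*$ for the coordinate form of a basis vector $u$, and $w',w$ for the last two basis vectors, in this order. The group $H$ is triangular with diagonal entries $\pm1$, and it fixes $e_1^*$.

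Let $\theta$ be a primitive element of $\F_q$, and put $\tau=T(\theta e_1,w^*)$. We shall choose the path, the signs and an element $g_0\in GL(V)$ so that the following hold for some $k\geq14$, where $y=2k+1$.
\begin{enumerate}
\item[(A)] The labels begin with $k$ copies of $1,2$ followed by a single $3$, and end with $3,2,1$. An arrow $x<y$ leaves $\chi(j)$ unchanged for all $j\neq\ell_x$.
\item[(B)] The element $z=(g_1g_2)^2$ fixes $e_{y+1}$. The span of the basis vectors after $e_{y+1}$ is a direct sum $V'\oplus V''$ of $\gen{z,g_3}$-invariant subspaces, with $z=1$ on $V'$ and $\dim V''\leq14$.
\item[(C)] An $H$-invariant additive subgroup of $V$ that contains $e_{y+1}$ contains all later basis vectors.
\item[(D)] We have $(g_0^{-1}g_j)^2=1$ for $j\geq2$. The map $g_0$ sends $e_N$ and $w$ into $\gen{e_1,e_N,w',w}$ and fixes the other basis vectors. The element $s=g_0^{-1}g_2$ equals $\tau^{-1}g$, where $g$ multiplies each of $e_1,w',w,e_1^*,w^*$ by $\pm1$.
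\end{enumerate}
By (A), we have $g_1w'=\pm w'+w$ and $g_1w=\pm w$, and $g_2$ multiplies $w'$ and $w$ by $\pm1$. By (D), the rule $\rho_i\rho_j\mapsto g_i^{-1}g_j$ defines a homomorphism $W^+\to GL(V)$. Its image $G$ contains $H^+$ and $s$. Let $\psi:W^+\to\Gamma\leq PGL(V)$ be the induced epimorphism. No $\sigma_i$ is trivial, since $g_{i-1}$ and $g_i$ are not proportional.

The next three lemmas assume (A)--(D).

\begin{lem}\label{seed}
For every basis vector $u$ after $e_y$, the transvection $T(u,e_1^*)$ lies in $H^+$.
\end{lem}

\begin{proof}
We first work on $\gen{e_1,\dots,e_{y+1}}$, which is invariant under $z$ and $g_3$. By (A), the operator $g_1g_2-g_2g_1$ sends $e_x$ to $\pm e_{x+2}$ for $x\leq y-2$, and annihilates $e_{y-1}$ and $e_y$. Since $z-1=g_1g_2(g_1g_2-g_2g_1)$ and $g_1g_2$ is triangular, it follows that $e_y^*(z-1)^k=\pm e_1^*$.

On the same subspace, $g_3v=v+(e_y^*-2e_{y+1}^*)(v)\,e_{y+1}$. Hence
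\[
[g_3,z]=T(e_{y+1},-e_y^*(z-1)),\qquad [T(e_{y+1},f),z]=T(e_{y+1},f(z-1)).
\]
So the left-normed commutator $[g_3,z,\dots,z]\in H^+$, with $k$ entries $z$, acts there as $T(e_{y+1},\pm e_1^*)$. It is trivial on $V'$. On $V''$ it lies in the $k$-th term of the lower central series of a unitriangular group of degree at most $14$, so it is trivial there too.

Thus $T(e_{y+1},e_1^*)\in H^+$. The vectors $u$ with $T(u,e_1^*)\in H^+$ form an $H$-invariant additive group, and (C) applies.
\end{proof}

Let $F$ be the set of forms $f\in V^*$ such that $T(u,f)\in G$ for all $u\in\ker f$. If $F=V^*$, then $G\geq SL(V)$.

\begin{lem}\label{gener}
The elements $\tau$ and $g$ lie in $G$, and $F$ is a $G$-invariant subspace of $V^*$ containing $w^*$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the additive group of those $\lambda$ with $T(\lambda w',e_1^*)\in G$. It contains $1$ by Lemma~\ref{seed}. For $\lambda\in\Lambda$, conjugation by $s$ gives $T(\pm\lambda w',e_1^*+\theta w^*)\in G$, and so $T(\lambda\theta w',w^*)\in G$. A commutator with $T(w,e_1^*)$ then gives $\lambda\theta\in\Lambda$. Hence $\Lambda=\F_q$, and $G$ contains $E(w',e_1^*)$ and $E(w',w^*)$.

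Since $g_1g_2w'=\pm w'\pm w$, the group $G$ also contains $E(w,e_1^*)$. This root group and its conjugate by $s$ generate the copy $S$ of $SL(2,q)$ that acts on $\gen{e_1,w}$ and fixes the other basis vectors. So $\tau\in S\leq G$, and $g=\tau s\in G$.

Conjugating $E(e_1,w^*)\leq S$ by $g_1g_2$ gives $E(e_1+e_2,f)$, where $f=w^*g_2g_1$ satisfies $f(w')=\pm1$. Commutators with $T(w',w^*)$ give $E(e_1+e_2,w^*)\leq G$, and hence $E(e_2,w^*)\leq G$. A commutator with $T(w,e_1^*)$ gives $T(e_2,e_1^*)\in G$.

For $2\leq x<y$ we have $g_{\ell_x}g_3e_x=\pm e_x+e_{x+1}$. Together with Lemma~\ref{seed}, this shows that $T(u,e_1^*)\in G$ for every basis vector $u\neq e_1$. For $u\neq w$, conjugation by the diagonal elements of $S$ gives all of $E(u,e_1^*)$. Thus $e_1^*\in F$.

The set $F$ is invariant under $G$ and under scalars, so it contains $w^*$. If $f,f'\in F$ are independent, choose $u\in\ker f$ with $f'(u)=1$. Then $f'+f=f'T(u,f)\in F$. So $F$ is a subspace.
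\end{proof}

\begin{lem}\label{mirror}
If $\Gamma=PSL(V)$ and $\ker\psi$ is normal in $W$, then some automorphism of $\F_q$ maps $e_1^*(se_N)$ to $e_1^*(g_2sg_2e_N)$.
\end{lem}

\begin{proof}
Conjugation by $\rho_2$ induces an automorphism of $\Gamma$. Composing it with conjugation by $g_2$, we get an automorphism that, modulo scalars, fixes every element of $H^+$ and sends $s$ to $g_2sg_2$.

This automorphism fixes $T(w',e_1^*)$ and $T(w,e_1^*)$, which have the same axis and different centres. So it does not involve the inverse transpose, and it is conjugation by a semilinear map $\gamma$. No other scalar multiple of a transvection is unipotent. Hence $\gamma$ commutes with the transvections of Lemma~\ref{seed}, and in particular preserves $\gen{w'}$.

We have $\gamma s\gamma^{-1}=\lambda g_2sg_2$ for a scalar $\lambda$. As $s$ and $g_2sg_2$ have the same eigenvalue $\pm1$ on $w'$, we get $\lambda=1$. Put $M=T(e_N,e_1^*)-1$. Then $\gamma$ conjugates $Ms$ to $Mg_2sg_2$, and the two scalars in the statement are the traces of these maps.
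\end{proof}

We finally prepare the proof of \eqref{IP}. Let $1\leq i<d\leq n-1$. Let $v$ be an even word in $g_i,\dots,g_d$ such that $\lambda v\in\gen{g_0,\dots,g_{d-1}}$ for some scalar $\lambda$. Let $v'$ be the word obtained from $v$ by deleting the letters $g_d$. It suffices to show that
\begin{equation}\label{delete}
\text{$g_d$ occurs an even number of times in $v$, and $v=v'$ as linear maps.}
\end{equation}

Removing the $d$-arrows cuts the path into intervals, and gives a decomposition $V=V_1\oplus\dots\oplus V_t$ with $t\geq2$. By (D), the group $\gen{g_0,\dots,g_{d-1}}$ preserves each of $V_1,\dots,V_{t-1}$ and maps $V_t$ into $V_t\oplus V_1$. On the other hand, $H$ preserves each sum $V_j\oplus\dots\oplus V_t$. So $v$ is block diagonal.

Taking the block diagonal part is a homomorphism on each of these two groups. On $H$ it fixes $g_j$ for $j\neq d$, and sends $g_d$ to the $R$-linear map $D:e_x\mapsto\chi_x(d)e_x$, which satisfies $D^2=1$. Therefore
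\begin{equation}\label{replace}
\text{the value of $v$ is unchanged when every letter $g_d$ is replaced by $D$.}
\end{equation}

\subsection{Case $q$ odd}

\begin{thm}\label{odd}
If $q$ is odd, $n\geq4$ and $m\geq2n+38$, then $PSL(m,q)$ is the automorphism group of a chiral polytope of rank $n$.
\end{thm}

\begin{proof}
\emph{The path.} For $m$ even, take the sequence of labels
\begin{multline*}
(1,2)^k,\ 3,2,\ \underbrace{3,4,\dots,n-1}_{\text{ascent}},\ (n-2,n-1)^\alpha,\ n-2,n-2,\\
(n-1,n-2)^\beta,\ \underbrace{n-1,n-2,\dots,3}_{\text{descent}},\ \underbrace{2,3,2,2,3,2,1}_{\text{tail}},
\end{multline*}
where exponents denote repetition and $\alpha,\beta\in\{0,1\}$. For $n=4$, the ascent and the descent each consist of one $3$. For $m$ odd, replace the double arrow of the tail by a single one.

The $(n-1)$-arrows contributed by $\alpha$ and by $\beta$ have positions of opposite parity. So we can choose $\alpha$ and $\beta$, independently of $k$, such that there are an odd number of $(n-1)$-arrows in even positions and an even number in odd positions. The number of vertices is $2(k+n+\alpha+\beta)+6$ for $m$ even, and one less for $m$ odd. We can therefore choose $k\geq14$ with $N=m$.

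\emph{The signs.} We shall \emph{mark} some arrows with label at least $2$. An unmarked $j$-arrow negates only $\chi(j)$. A marked one negates $\chi(j)$ and $\chi(j-1)$. Both halves of every double arrow are marked. We choose the remaining marks so that, for all $j$,
\begin{equation}\label{signs}
\chi_m(j)=-1,\qquad\text{and }\det g_j=1\text{ if $m$ is even}.
\end{equation}
A change of $\chi(j)$ at arrow $x$ contributes a factor $-1$ to $\chi_m(j)$ and a factor $(-1)^{m-x}$ to $\det g_j$. So \eqref{signs} holds for $j=n-1$ by the choice of $\alpha$ and $\beta$.

For $2\leq j\leq n-2$, the $(j+1)$-arrows of the ascent and of the descent have positions of opposite parity. Marking a suitable subset of these two arrows gives \eqref{signs}. For $j=1$ and $m$ even, use the two single $2$-arrows of the tail in the same way. For $j=1$ and $m$ odd, one $2$-arrow of the tail suffices. No other arrow is marked. Put $g_0=\tau$.

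\emph{Conditions (A)--(D).} Condition (A) is clear. For (B), the maps $g_1$ and $g_2$ commute on a vertex that meets no arrow with label $1$ or $2$. They also commute on the two ends of an unmarked $2$-arrow lying between two $3$-arrows, because $g_1$ is scalar there. So $z$ is trivial on all such vertices, including $y+1$.

For $n\geq5$, let $V''$ be spanned by the vertices of the tail and of the $3$-arrow preceding it. For $n=4$, let it be spanned by the vertices from the $3$-arrow preceding the first double arrow onwards. The dimension is at most $9$ or $14$, respectively. The remaining vertices after $y+1$ span $V'$, and (B) holds.

For (C), if $x$ is a single $j$-arrow, then $e_{x+1}=g_je_x\mp e_x$. If $x,x+1$ is a double $j$-arrow, the same expression gives $e_{x+1}\pm\frac12e_{x+2}$. The map $g_{j-1}$ multiplies $e_{x+1}$ and $e_{x+2}$ by opposite signs, so we obtain both vectors.

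For (D), let $j\geq2$. Then $g_je_1=e_1$, and $e_m^*g_j=-e_m^*$ by \eqref{signs}. So $g_j$ inverts $\tau$, and (D) holds with $g=g_2$.

\emph{The group.} By Lemma~\ref{gener} we have $g_2\in G$, so $H\leq G$. Thus $F$ is $H$-invariant and contains $e_m^*$. For a single $j$-arrow $x$, we have $e_{x+1}^*g_j=\pm e_{x+1}^*+e_x^*$. For a double one, $e_{x+2}^*g_j=\pm e_{x+2}^*+e_{x+1}^*\pm\frac12e_x^*$, and $g_{j-1}$ multiplies $e_{x+1}^*$ and $e_x^*$ by opposite signs. Hence $F=V^*$ and $G\geq SL(V)$.

For $m$ even, $G=SL(V)$ by \eqref{signs}. For $m$ odd, all determinants are $\pm1$, so $G\leq\{\pm1\}\times SL(V)$. In both cases $\Gamma=PSL(m,q)$.

\emph{The intersection property.} No arrow with label less than $d$ changes $\chi(d)$. So $D$ commutes with $g_1,\dots,g_{d-1}$, and by \eqref{replace} it remains to prove the parity statement in \eqref{delete}.

Consider any word in $g_1,\dots,g_{n-1}$ in which $g_j$ occurs $a_j$ times. The ratio of its diagonal entries at the two ends of a $j$-arrow is $(-1)^{a_j}$, or $(-1)^{a_j+a_{j-1}}$ if the arrow is marked. No $1$-arrow is marked. So, by induction on $j$, the diagonal up to a scalar determines the parity of every $a_j$. The block diagonal part of $\tau$ is $1$, so $\lambda v$ is a word in $g_1,\dots,g_{d-1}$. Hence $g_d$ occurs an even number of times in $v$.

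\emph{Chirality.} We have $e_1^*(se_m)=\theta$ and $e_1^*(g_2sg_2e_m)=-\theta$. A field automorphism sending $\theta$ to $-\theta$ would fix $\theta^2$. This element has order $(q-1)/2$, so it lies in no proper subfield. The automorphism would then be trivial, which is impossible. By Lemma~\ref{mirror}, $\ker\psi$ is not normal in $W$, and Proposition~\ref{SW} applies.
\end{proof}

Together with the case $n=3$, this gives part (2) of Theorem~\ref{main}.

\subsection{Case $q$ even}

\begin{thm}\label{even}
If $q$ is even, $n\geq6$ and $m\geq3n+28$, then $PSL(m,q)$ is the automorphism group of a chiral polytope of rank $n$.
\end{thm}

\begin{proof}
\emph{The path and the signs.} Write $m=3n+2k+\delta$ with $k\geq14$ and $\delta\in\{0,1\}$. Take the labels
\[
(1,2)^k,\ 3,4,\dots,n-1,\ n-2,\ n-1,n-2,\dots,2,1.
\]
Then $N=2k+2n-2$, and the two $(n-1)$-arrows are $x_0=2k+n-3$ and $x_0+2$. Put $j_0=n-3-\delta$ and $r=x_0-\delta$, so that $r\geq y+1$. Each sign $\chi(j)$ changes exactly once, from $1$ to $1+\eps$:
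\begin{itemize}
\item $\chi(j_0)$ changes at arrow $r-1$, which has label $j_0+1$;
\item $\chi(n-1)$ changes at arrow $x_0+1$, which has label $n-2$;
\item every other $\chi(j)$ changes at the last $(j+1)$-arrow.
\end{itemize}
All signs equal $1$ at the vertices before $r$, so $V$ is $H$-invariant. Its dimension is $2N-r+1=m$. At the vertices $N-1$ and $N$ all signs equal $1+\eps$. Recall that $w'=\eps e_{N-1}$ and $w=\eps e_N$. Put
\[
\kappa=T(w,e_N^*),\qquad\nu=T(w',e_N^*),\qquad g_0=(\tau\nu\kappa)^{-1}.
\]

\emph{Conditions (A)--(D).} Condition (A) is clear. For (B), let $V''$ be spanned by the eight basis vectors at the last four vertices. At the other vertices after $y$, both $g_1$ and $g_2$ act as scalars from $R$, so $z=1$ there.

For (C), starting from $e_{y+1}$ we follow the arrows to obtain $e_x$ for $y<x\leq r$. Since $\ell_r\neq j_0$, we obtain $\eps e_r=(g_{j_0}-1)e_r$. Following the arrows again gives first all the $\eps e_x$ and then all the $e_x$ with $x>r$.

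For (D), let $j\geq2$. Then $\kappa$ commutes with $g_j$, and the involution $\kappa g_j$ fixes $e_1,w',w,e_1^*,e_N^*$ and $w^*$. So it commutes with the involution $\tau\nu$, and $(g_0^{-1}g_j)^2=1$. The rest of (D) holds with $g=\nu\kappa g_2$.

\emph{The group.} The subspace $F$ contains $w^*$ and is invariant under $H^+$ and $g$. So it contains
\[
f=w^*g_1g_3+w^*=(w')^*+e_{N-1}^*.
\]
We have $fg_1=(w')^*$ and $fg=(f+e_N^*)g_2$. Hence $F$ contains
\[
fg+fg_1g_2=(e_{N-1}^*+e_N^*)g_2=e_N^*g_1g_2,
\]
and therefore $e_N^*$. It follows that $F$ is invariant under $\kappa$ and $\nu$, so under $g_2$, and so under $H$.

If $F\neq V^*$, its annihilator in $V$ contains a non-zero vector $u=\sum(a_x+\eps b_x)e_x$ fixed by the unipotent group $H$. Reducing $g_{\ell_x}u=u$ modulo $\eps$ gives $a_x=0$ for $x<N$. The coefficient of $w$ in $g_2u-u$ gives $a_N=0$. Then $g_{\ell_x}u=u$ gives $b_x=0$ for $x<N$. So $u$ is a multiple of $w$, which contradicts $w^*\in F$. Thus $G\geq SL(V)$. All generators have determinant $1$, so $\Gamma=PSL(m,q)$.

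\emph{The intersection property.} Apply a word in $g_1,\dots,g_{n-1}$ to $e_x$. Reduction modulo $\eps$ shows that the coefficient of $e_{x+1}$ is the number of occurrences of $g_{\ell_x}$, modulo $2$. As $v$ is block diagonal, $g_d$ occurs in it an even number of times.

The map $D$ commutes with $g_1,\dots,g_{d-1}$ on every summand $V_j$, with one exception: for $d=n-1$, the summand $V_2$ supported on the vertices $x_0+1$ and $x_0+2$. By \eqref{replace}, $v=v'$ on all the other summands.

Let $d=n-1$. On $V_1$ the map $g_0$ is trivial and $\gen{g_1,\dots,g_{n-2}}$ is unipotent. So $\lambda=1$, and $v$ equals a word $v''$ in $g_0^{\pm1},g_1,\dots,g_{n-2}$. The words $v'$ and $v''$ agree on $V_1$, whose interval contains arrows with all the labels $1,\dots,n-2$. So each of $g_1,\dots,g_{n-2}$ occurs in them with the same parity. On $V_2$ these maps commute and square to $1$, while $g_0$ is trivial. Hence $v=v''=v'$ on $V_2$ as well, and \eqref{delete} holds.

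\emph{Chirality.} We have $se_N=e_N+w'$, $sw=w+\theta e_1$ and $g_2e_N=e_N+w$. So $e_1^*(se_N)=0$, whereas $e_1^*(g_2sg_2e_N)=\theta\neq0$. Lemma~\ref{mirror} and Proposition~\ref{SW} finish the proof.
\end{proof}

This gives part (3) and completes the proof of Theorem~\ref{main}.

\section{Conclusion and open problems}\label{concl}

For $q$ odd, the ranks of the chiral polytopes with group $PSL(m,q)$ are now known outside an interval of bounded length. For $q$ even the highest rank is linear in $m$, but we have not determined its slope. The loss arises because the sign $1+\eps$ needs two dimensions where $-1$ needs one.

\begin{prob}
For $q$ even, is the highest rank of a chiral polytope with automorphism group $PSL(m,q)$ equal to $m/2+O(1)$?
\end{prob}

\begin{prob}
How close is the bound of Theorem~\ref{main}(1) to the truth for the other classical groups, and for $A_m$ and $S_m$?
\end{prob}

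Taking $q=3$ and $m=2n+38$ in Theorem~\ref{odd} gives chiral $n$-polytopes with $2^{O(n^2)}$ flags. Cunningham~\cite{C} proved that for $n\geq8$ every chiral $n$-polytope has at least $48(n-2)(n-2)!$ flags.

\begin{prob}
Are there chiral $n$-polytopes with $2^{o(n^2)}$ flags?
\end{prob}

\begin{thebibliography}{99}

\bibitem{CHO} M. Conder, I. Hubard and E. O'Reilly-Regueiro, Construction of chiral polytopes of large rank with alternating or symmetric automorphism group, \emph{Adv. Math.} 452 (2024).

\bibitem{CHOP} M. Conder, I. Hubard, E. O'Reilly-Regueiro and D. Pellicer, Construction of chiral 4-polytopes with alternating or symmetric automorphism group, \emph{J. Algebraic Combin.} 42 (2015).

\bibitem{C} G. Cunningham, Non-flat regular polytopes and restrictions on chiral polytopes, \emph{Electron. J. Combin.} 24 (2017); arXiv:1706.00940.

\bibitem{D} J. Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

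\bibitem{KS} S. Kionke and E. Schesler, On representations of direct products and the bounded generation property of branch groups, arXiv:2301.01330.

\bibitem{LL} D. Leemans and M. W. Liebeck, Chiral polyhedra and finite simple groups, \emph{Bull. London Math. Soc.} 49 (2017); arXiv:1603.07713.

\bibitem{LMO} D. Leemans, J. Moerenhout and E. O'Reilly-Regueiro, Projective linear groups as automorphism groups of chiral polytopes, \emph{J. Geom.} 108 (2017); arXiv:1606.08017.

\bibitem{LV} D. Leemans and A. Vandenschrick, On chiral polytopes having a group $PSL(3,q)$ as automorphism group, \emph{J. London Math. Soc.} 106 (2022), 85--111.

\bibitem{MS} P. McMullen and E. Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{P} D. Pellicer, A construction of higher rank chiral polytopes, \emph{Discrete Math.} 310 (2010).

\bibitem{SW} E. Schulte and A. I. Weiss, Chiral polytopes, in \emph{Applied Geometry and Discrete Mathematics (The Victor Klee Festschrift)}, Amer. Math. Soc., 1991, 493--516.

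\end{thebibliography}

\end{document}
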